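# The Threshold for Polaron Self-Localization in the Disordered Holstein Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much disorder is needed to self-localize a Holstein polaron in the adiabatic limit. We treat the fully quantized model on a ring of $N$ sites with Gaussian hopping disorder $\sigma$. The coupling $\lambda$ is fixed outside a discrete (possibly empty) set, and $N$ may grow at any rate subexponential in the inverse phonon frequency. We prove that the ground state becomes a single Born–Oppenheimer polaron if and only if
$$s=\frac{\sigma}{t_0}\,\frac{m^*}{m_0}\sqrt{2\ln N}\to\infty .$$
For finite $s>0$, the polaron centre is distributed according to a minimizer of an explicit deterministic functional. The critical disorder is $t_0\exp[-(S(\lambda)+o(1))/4\omega']$, where $\omega'=\hbar\omega/4t_0$ and $S$ is a classical tunnelling action.

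## I. Introduction

With classical nuclei, the Holstein chain has a ground state that breaks translational symmetry [1]. With quantum nuclei, tunnelling restores the symmetry. Tozer and Barford [2] argued from DMRG calculations that infinitesimal disorder recovers the classical solution as $\omega'\to0$. They estimated the boundary of this regime by inserting the polaron mass into a free-particle scaling law.

Other work addresses parts of this problem. Barišić and Barišić [3] analysed tunnelling through the Peierls–Nabarro barrier of the clean chain. Statistical mean-field theory found a rescaled Anderson model only in the antiadiabatic regime [4]. The momentum average approximation showed that phonons renormalize the disorder as well as the mass [5]. Mavi and Schenker [6] proved localization for small hopping, which is a different limit. For finitely many semiclassical wells in fixed dimension, exponentially small perturbations are known to localize the ground state [7]. Tunnelling estimates uniform in the dimension are known for a double-well field model [8].

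Here the numbers of wells and of oscillators both diverge, and competing wells can be nearly resonant. We prove the claim of Ref. [2] in this setting, replace its estimated boundary by a necessary and sufficient condition, and determine the crossover.

Section II describes the model and its classical limit. Section III states and proves the results. Section IV gives the phase diagram, and Section V concludes.

## II. Model and Methods

### A. Holstein Model

Set $\hbar=t_0=1$, so that $\omega=4\omega'$, and let $\gamma=2\sqrt\lambda$. On $\ell^2(\mathbb Z_N)\otimes L^2(\mathbb R^N)$ the Hamiltonian is
$$H_\sigma=H-\sigma\sum_j\xi_jB_j,\qquad H=h(q)+\frac12\sum_j\left(-\omega^2\partial_{q_j}^2+q_j^2-\omega\right).\tag{1}$$
Here $B_j=|j\rangle\langle j+1|+\text{h.c.}$, $T=-\sum_jB_j$ and $h(q)=T-\gamma\,\mathrm{diag}(q)$. The $\xi_j$ are independent standard Gaussians. This is the model of Ref. [2] with periodic boundaries.

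All limits are taken at fixed $\lambda$ along sequences with
$$\omega\to0,\qquad N\to\infty,\qquad \omega\ln N\to0,\qquad \sigma\sqrt{\ln N}\to0.\tag{2}$$
Powers of $N$ and $1/\omega$ are therefore negligible against $e^{c/\omega}$. We work on the event $\|\xi\|_\infty\le2\sqrt{\ln N}$, whose probability tends to one. On it, $\|H_\sigma-H\|\to0$.

Let $E(k)$ be the lowest energy of $H$ at momentum $k$. As in Ref. [2], we define the mass from the lowest level spacing:
$$\frac{m_0}{m^*}=t^*=\frac{E(2\pi/N)-E(0)}{2-2\cos(2\pi/N)}.$$

We use the Agmon and IMS localization methods [9]. The constants $c,C>0$ depend only on $\lambda$ unless stated otherwise.

### B. The Classical Limit

The classical polaron minimizes $\mathcal E(\psi)=\langle\psi,T\psi\rangle-2\lambda\sum_j\psi_j^4$ subject to $\|\psi\|_2=1$. On $\mathbb Z$, for every $\lambda>0$, the minimum $E_{\rm cl}$ is below $-2$, and minimizing sequences are precompact up to translation [10].

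Let $e(q)$ be the bottom of the spectrum of $h(q)$. The Born–Oppenheimer potential is
$$V(q)=e(q)+\tfrac12|q|^2-E_{\rm cl}=\min_\psi\left[\mathcal E(\psi)-E_{\rm cl}+\tfrac12|q-\gamma\psi^2|^2\right].\tag{3}$$
For a minimizer $\psi$, put $h_0=h(\gamma\psi^2)-e(\gamma\psi^2)$ and $Q=1-|\psi\rangle\langle\psi|$. The Hessian of $V$ at $\gamma\psi^2$ is $1-K$, where
$$y\cdot Ky=2\gamma^2\langle y\psi,Qh_0^{-1}Q\,y\psi\rangle .$$
The operator $K$ is nonnegative and trace class.

We will use polarization [11]. Given a reflection and a favoured side, $f^\sharp$ places the larger of each pair of mirror values of $f$ on the favoured side. This preserves norms, contracts $\ell^2$ distances, and does not decrease $\sum f_jg_j$ or $\sum f_jf_{j+1}$. Hence $V(q^\sharp)\le V(q)$. If $q=q^\sharp$, the ground state of $h(q)$ is polarized too.

**Lemma 1.** There is a set $\Lambda_0$ without accumulation points in $(0,\infty)$ such that the following holds for $\lambda\notin\Lambda_0$. The positive minimizer on $\mathbb Z$ is unique up to translation. It can be centred so that it is even and $\psi_0>\psi_1>\psi_2\ge\psi_3\ge\cdots$. Moreover $\|K\|<1$.

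*Proof.* For a positive minimizer, $u=\gamma\psi$ solves $(-\Delta+\mu)u=u^3$ with $\mu>0$. Put $L=-\Delta+\mu-3u^2$.

*Symmetry.* We use Fourier rearrangement [12]. Replacing $\hat u$ by $|\hat u|$ preserves the kinetic energy and does not decrease
$$\sum_j u_j^4=\int_{k_1+\dots+k_4=0}\hat u(k_1)\cdots\hat u(k_4).$$
So $|\hat u|$ also gives a minimizer and is a positive multiple, at each $k$, of its own threefold convolution. Since $\hat u(0)>0$, it is positive everywhere. Equality then forces the phase of $\hat u$ to be a character of the circle. After a translation, $\hat u>0$, so $u$ is even with a strict maximum at $0$.

*Odd sector.* For odd $f$, write $\hat f=i\alpha\hat u$. Expanding the square gives
$$\langle f,Lf\rangle=\frac14\int_{k_1+\dots+k_4=0}\Big(\sum_i\alpha(k_i)\Big)^2\,\hat u(k_1)\cdots\hat u(k_4).$$
A real additive function on the circle vanishes. Thus $L>0$ on odd functions, or equivalently on functions supported in $j\ge1$.

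*Even sector.* Let $\tilde u$ be a centred minimizer with the same $\mu$. Then $w=u-\tilde u$ is annihilated by
$$L'=-\Delta+\mu-(u^2+u\tilde u+\tilde u^2)\ge(L+\tilde L)/2 .$$
Suppose $w_0\ge0$. Testing against the negative part of $w$ on $j\ge1$ gives $w\ge0$. Since $\sum u\tilde u(u^2-\tilde u^2)=0$, we get $w=0$.

Likewise, an even null vector of $L$ has one sign. It is orthogonal to $Lu=-2u^3$, so it vanishes. Hence $L$ is invertible, and each minimizer lies on an analytic curve of solutions $u(\mu)$. Along this curve, $P=\sum u^2$ and $I=\langle u,-\Delta u\rangle-\frac12\sum u^4$ satisfy $dI=-\mu\,dP$.

*Exceptional couplings.* Let $\Lambda_0$ consist of the $\lambda$ having two centred minimizers, or a minimizer with $P'(\mu)=0$. Suppose $\Lambda_0$ accumulates at $\lambda_*>0$. By compactness, the corresponding minimizers lie on the curves through minimizers for $\lambda_*$.

Accumulating zeros of $P'$ would make $P\equiv4\lambda_*$, a contradiction. Otherwise the semianalytic set
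$$\{(\mu,\tilde\mu):\ \mu\ne\tilde\mu,\ P(\mu)=P(\tilde\mu)\ne4\lambda_*,\ I(\mu)=I(\tilde\mu)\}$$
has a limit point with $P=4\lambda_*$. The curve selection lemma [13] gives an analytic arc in the set that ends at this point. On it $(\mu-\tilde\mu)\,dP=0$, so again $P\equiv4\lambda_*$.

Now let $\lambda\notin\Lambda_0$. The form $L$ is nonnegative on $u^\perp$. A null vector there would be a multiple of $\partial_\mu u$, which $P'\neq0$ excludes. Strict positivity on $u^\perp$ is equivalent to $\|K\|<1$.

Finally, uniqueness gives $\psi^\sharp=\psi$ whenever the favoured side contains $0$, which proves monotonicity. If $\psi_1=\psi_2$, the recurrence would make $\psi$ symmetric about $3/2$ and hence periodic. ∎

From now on $\lambda\notin\Lambda_0$. Define
$$\rho_j=\psi_j^2,\qquad b_j=2\psi_j\psi_{j+1}.$$

A long ring can be cut at a bond with $|\psi_j\psi_{j+1}|\le1/N$. Near-minimizers on the ring are therefore close to translates of $\psi$, and their electronic gaps and Hessians converge. Local strict convexity shows that $V$ has exactly $N$ zeros $q^n$, related by translation, and that
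$$c\min\{1,\min_n|q-q^n|^2\}\le V(q)\le\tfrac12\min_n|q-q^n|^2.\tag{4}$$
The monotonicity in Lemma 1 persists, as do uniform bounds on $\operatorname{tr}K$ and $(1-\|K\|)^{-1}$. We use the same symbols on the ring.

Let $d$ be the distance in the metric $\sqrt{2V}\,|dq|$. Equivalently, $d$ is the infimum over paths of the action
$$A[q]=\int\left(\tfrac12|\dot q|^2+V(q)\right)dt.$$
Put $S_n=d(q^0,q^n)$ on the ring, and let $S=S(\lambda)$ be $d(q^0,q^1)$ on $\mathbb Z$.

**Lemma 2.** We have $S_1\to S>0$. There is $c_0\in(0,S/2)$ such that $S_n\ge S_1+c_0$ for all $n\ne0,\pm1$ and large $N$.

*Proof.* By (4), $c\le S_1\le C$. Take $2\le n\le N-2$ and a path from $q^0$ to $q^n$. Polarize it under $j\mapsto n+1-j$, favouring the side containing $0$ and $1$. The new path $q$ joins $q^0$ to $q^1$ with no greater action, so $S_n\ge S_1$. It also satisfies $q_1=q_n$ at some time $t_*$.

We may assume $A[q]\le3S_1/2$. The path then avoids fixed small balls around all other wells, since a visit would cost nearly $2S_1$. By (4), it spends total time at most $C$ outside the balls around $q^0$ and $q^1$.

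Let $r(t)$ be the ground-state density of $h(q(t))$. Then $r_1\ge r_n$ at all times, and $r_1-r_n\ge c$ inside those two balls. Hence
$$\tilde q(t)=\frac\gamma2\int e^{-|t-t'|}r(t')\,dt'$$
satisfies $\tilde q_1-\tilde q_n\ge c'>0$ at all times. With the electronic state held fixed, the action is quadratic in the path and is minimized by $\tilde q$. Therefore
$$A[q]\ge A[\tilde q]+\tfrac12\|q-\tilde q\|_{H^1}^2\ge S_1+|q(t_*)-\tilde q(t_*)|^2\ge S_1+c'^2/2 .$$

Truncating a path on $\mathbb Z$ gives $\limsup S_1\le S$. Conversely, take the segment of a near-optimal ring path between the $\eta$-balls around $q^0$ and $q^1$. Its duration is at most $C_\eta$. Some bond in the far third of the ring therefore has $\int\sqrt{r_jr_{j+1}}\,dt\le C_\eta/N$. Cutting there gives $S\le\liminf S_1+\eta^2$. ∎

### C. Particle Localization

We call the ground state *self-localized* if
$$\min_n\sum_j\big|\langle\hat N_j\rangle-\rho_{j-n}\big|\to0\quad\text{in probability},$$
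where $\langle\hat N_j\rangle$ is the particle density.

Zero-point motion can make $|q-q^n|$ large when $N$ is large. We remove it by a soft threshold:
$$(\theta q)_j=\operatorname{sgn}(q_j)\,(|q_j|-\varepsilon)_+,\qquad \varepsilon=(\omega\ln(N/\omega))^{1/4}\to0 .$$
For small fixed $\delta$, the wells are the disjoint sets
$$\Omega_n(\delta)=\{q:|\theta q-q^n|<\delta\}.$$
Let $p_n$ be the ground-state probability of $\Omega_n=\Omega_n(\delta)$. This is the distribution of the polaron centre.

Choose cutoffs $\chi_n$ supported in $\Omega_n$ and equal to $1$ on $\Omega_n(\delta/2)$. Complete them by $\chi_\infty$, so that $\sum\chi^2=1$ and $\sum|\nabla\chi|^2\le C/\delta^2$.

## III. Results

**Theorem 1.** In the limit (2), uniformly in $k$,
$$E(k)-E(0)=2t^*(1-\cos k)+O(t^*e^{-c/\omega}),\qquad \omega\ln t^*\to-S(\lambda).$$

For the disordered ring, put $s_N=\sigma\sqrt{2\ln N}/t^*$. For normalized $F\in\ell^2(\mathbb Z)$, define
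$$J_s(F)=\sum_n(F_{n+1}-F_n)^2-s\,\|b*F^2\|_2 .\tag{5}$$

**Theorem 2 (main result).** In the limit (2), the ground state is self-localized if and only if $s_N\to\infty$. More precisely, suppose $s_N\to s\in[0,\infty]$. Then, in probability, $\sum p_n\to1$, $\|\langle\hat N\rangle-\rho*p\|_1\to0$, and the following hold.

1. If $s=0$, then $\max_np_n\to0$.
2. If $0<s<\infty$, then $p$, centred at its maximum, approaches the set $\{F^2:F\text{ minimizes }J_s\}$ in $\ell^1$. Also $\max_np_n\le1-c(s)+o(1)$ with $c(s)>0$.
3. If $s=\infty$, then $\max_np_n\to1$.

### A. The Polaron in a Single Well

Let $\Phi_n\ge0$ be the normalized Dirichlet ground states of $H$ on $\Omega_n$, related by translation. Call their energy $E_D$. Let $Q_n$ project off $\psi^n=\psi_{\cdot-n}$.

**Lemma 3.** We have $E_D=E_{\rm cl}+O(\omega)$ and
$$H_\sigma\ge E_{\rm cl}+V(\theta q)-o(1).\tag{6}$$
On functions supported in $\Omega_n$,
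$$H\ge E_D-C\delta\omega+\tfrac\delta2Q_n+c\omega\left(1-|\Theta_n\rangle\langle\Theta_n|\right).\tag{7}$$
Here $\Theta_n$ is $\psi^n$ times the Gaussian ground state centred at $q^n$ with Hessian $1-K_\delta$, where $K_\delta=(1+C_1\delta)K$ for a constant $C_1$.

*Proof.* For one oscillator, let $\beta=e^{-\varepsilon^2/2\omega}\le1/N$ and $f=e^{-q^2/2\omega}+\beta$. Checking the ranges $|q|\le\sqrt\omega$, $\sqrt\omega\le|q|\le\varepsilon$ and $|q|\ge\varepsilon$ gives
$$\tfrac12(-\omega^2\partial^2+q^2-\omega)f=\tfrac\beta2(q^2-\omega)\ge\left(\tfrac12(\theta q)^2-\beta\omega\right)f .$$
Since $f>0$, the oscillator is bounded below by $\frac12(\theta q)^2-\beta\omega$. Summing over sites and using $h(q)\ge e(\theta q)-\gamma\varepsilon$ proves (6).

For (7) we complete a square, in the spirit of Ref. [14]. Write $y=q-q^n$ and $Y=\mathrm{diag}(y)-\langle\psi^n,y\psi^n\rangle$. Then
$$h(q)+\tfrac12|q|^2=E_{\rm cl}+h_0+\tfrac12|y|^2-\gamma Y .$$
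On $\Omega_n$ we have $\|Y\|\le4\delta$. The electronic gap therefore gives $h_0-\gamma Q_nYQ_n\ge(1+C_1\delta)^{-1}h_0+\delta Q_n$. Completing the square in the off-diagonal blocks of $Y$ yields
$$H\ge E_{\rm cl}+\delta Q_n+\tfrac12\left(-\omega^2\nabla^2+y\cdot(1-K_\delta)y-N\omega\right).$$
This oscillator has gap at least $c\omega$. Because $\operatorname{tr}K\le C$, the bottom of the right side is $E_B+O(\delta\omega)$, where
$$E_B=E_{\rm cl}+\tfrac\omega2\operatorname{tr}(\sqrt{1-K}-1).$$

It remains to show $E_D\le E_B+C\delta\omega$. Use the trial state $\chi_n\mathcal G(y)(\psi^n+\eta)$, where $\mathcal G$ is the Gaussian for $1-K$ and $\eta=\gamma h_0^{-1}Q_ny\psi^n$.

Under $\mathcal G^2$, we have $|y|_\infty\le\varepsilon$ with probability $1-o(1)$. On this event $|\theta q-q^n|^2\le2\varepsilon\gamma$, so the trial state has norm $1+o(1)$. The terms quadratic in $y$ cancel. The energy above $E_B$ is thus the Gaussian expectation of
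$$\tfrac{\omega^2}{2}\|\nabla(\chi_n(\psi^n+\eta))\|^2+\chi_n^2\left(-\gamma\langle\eta,Y\eta\rangle+\tfrac12(y\cdot Ky)\|\eta\|^2\right).$$
The trace bound gives $\|\nabla\eta\|\le C$ and $\mathbb E\|\eta\|^{2m}\le C_m\omega^m$. This expectation is therefore $O(\delta\omega+\omega^2/\delta^2)$. ∎

Lemma 3 has three consequences.

**(a)** We have $\|\Phi_n-\Theta_n\|\le C\sqrt\delta$.

**(b)** Any normalized state supported in $\Omega_n$ with energy $E_{\rm cl}+o(1)$ has $\langle Q_n\rangle=o(1)$. Its density and bond orders $\langle B_j\rangle$ converge in $\ell^1$ to the translates of $\rho$ and $b$.

**(c)** Suppose $0\le U\le(1-\delta)V(\theta q)$ and $U=0$ on all the $\Omega_n$. Apply the IMS formula, using (7) for $\chi_n$ and (6) for $\chi_\infty$. This gives
$$H-U\ge E_D-C\delta\omega+c\omega\Big(1-\sum_n|\chi_n\Theta_n\rangle\langle\chi_n\Theta_n|\Big).\tag{8}$$

Taking $U=0$, and using the $\Phi_n$ as trial states, shows that $H$ has exactly $N$ levels at or below $E_D$. All other levels exceed $E_D+c\omega$. Let $\Pi$ project onto the lowest $N$ levels.

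**Lemma 4.** There is $c_\delta>0$ such that the ground state $\Psi$ of $H_\sigma$, with energy $E$, satisfies
$$\|\chi_\infty\Psi\|^2+\sum_n\langle\chi_n\Psi,(H_\sigma-E)\chi_n\Psi\rangle\le e^{-c_\delta/\omega}.\tag{9}$$

*Proof.* Take $\varphi=a\min\{(\min_n|\theta q-q^n|-\delta/4)_+,\delta/4\}$, with $a>0$ small enough that $|\nabla\varphi|^2\le V(\theta q)$. The Agmon identity reads
$$\langle e^{\varphi/\omega}\Psi,(H_\sigma-E-\tfrac12|\nabla\varphi|^2)e^{\varphi/\omega}\Psi\rangle=0 .$$
Combine it with (4), (6) and $E\le E_{\rm cl}+o(1)$. The weight of $\Psi$ outside $\bigcup_n\Omega_n(\delta/2)$ is then exponentially small. The IMS error is supported in this region, and (9) follows. ∎

At $\sigma=0$, (9) gives $E_D-E(0)\le2e^{-c_\delta/\omega}$. Every normalized combination of the $\Phi_n$ has energy $E_D$, so it lies exponentially close to $\operatorname{Ran}\Pi$. In particular, $\operatorname{Ran}\Pi$ contains one state of each momentum.

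### B. Effective Mass on a Uniform Chain

We prove Theorem 1 using the amplitudes
$$G_n(\tau)=\langle\Phi_n,e^{-\tau(H-E_D)}\Phi_0\rangle .$$

**Positivity.** The Feynman–Kac formula gives $e^{-\tau(H-E_D)}\Phi_n\ge\Phi_n$ pointwise. Since $\Phi_0$ and $\Phi_1$ have disjoint supports,
$$G_1(\tau+\tau')\ge G_1(\tau)+G_1(\tau').\tag{10}$$
Also $G_0(\tau)=1+o(1)$ for $\tau=O(\omega^{-2})$.

**Upper bounds.** Let $\varphi=\kappa(d(\theta q,q^0))$, where $\kappa(0)=0$. Take $\kappa'=1-\delta$ on
$$[\delta^2,\,S_1-\delta^2]\cup[S_1+\delta^2,\,S_1+c_0-\delta^2],$$
and $\kappa'=0$ elsewhere. By (4) and Lemma 2, $U=\frac12|\nabla\varphi|^2$ vanishes on every well, so (8) applies. Hence
$$\|e^{\varphi/\omega}e^{-\tau(H-E_D)}e^{-\varphi/\omega}\|\le e^{C\delta\omega\tau}.$$
For $\tau=O(\omega^{-2})$ this gives
$$G_{\pm1}\le e^{-(S-C\delta)/\omega},\qquad G_n\le e^{-(S+c_0-C\delta)/\omega}\quad(n\ne0,\pm1).\tag{11}$$

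**Lower bound.** Choose a nonnegative path $\Gamma$ on $\mathbb Z$ from $q^0$ to $q^1$, with action at most $S+\delta$ and finite duration $D$. We can enlarge $D$ at no cost by waiting in a well. Transfer the path to the ring with an $o(1)$ correction of its endpoints.

The Feynman–Kac and Cameron–Martin formulas give
$$G_1(D/\omega)=e^{\left[DE_D-\frac12\int(|\dot\Gamma|^2+|\Gamma|^2)\right]/\omega}\;\mathbb E\left[e^{-X/\omega}\langle a_1(y(D)),\mathcal U\,a_0(y(0))\rangle\right].$$
The notation is as follows.

- The $y_j$ are independent stationary Ornstein–Uhlenbeck processes with covariance $\frac\omega2e^{-|t-t'|}$.
- $X=\int(\dot\Gamma\cdot dy+\Gamma\cdot y\,dt)$ is a centred Gaussian of variance $O(\omega)$.
- $\mathcal U$ is the time-ordered exponential of $-h(\Gamma+y)/\omega$.
- $a_n(y)$ is $\Phi_n(q^n+y)$ divided by the normalized phonon vacuum wavefunction at $y$.

With probability $1-o(1)$ we have $|X|\le\omega^{1/4}$ and $\sup_t|y(t)|_\infty\le\varepsilon$, by Gaussian tail bounds.

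By (a) and $\operatorname{tr}K\le C$, the site-$n$ component of $a_n$ has mean at least $c$. Its second moment is at most $1$, so it exceeds $c/2$ with probability at least $c^2/4$. Correlations between the two endpoints are at most $e^{-D}$. For large $D$, both endpoint events therefore hold with probability bounded below.

Next replace $\Gamma$ by a step function within $\delta/D$ of it, whose values are nonnegative, nonzero and finitely supported. Each step potential has a positive bound state with a gap uniform in $N$. Since all matrix elements of $\mathcal U$ are monotone in the potential,
$$\langle1|\mathcal U|0\rangle\ge\exp\Big[-\Big(\int e(\Gamma)\,dt+C\delta\Big)/\omega\Big].$$
The integrand in the expectation is nonnegative, so restricting to these events gives
$$G_1(D/\omega)\ge e^{-(S+C\delta)/\omega}.\tag{12}$$

**The band.** Take $\tau=M/\omega^2$, with $M$ large and independent of $\delta$. The gap above $\operatorname{Ran}\Pi$ gives
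$$\sum_ne^{-ikn}G_n(\tau)=z(k)e^{-\tau(E(k)-E_D)}+O(e^{-2S/\omega}),$$
where $z(k)=1-o(1)$ does not depend on $\tau$. Divide the formulas for $2\tau$ and $\tau$, take logarithms, and use (11). For small $\delta$,
$$E(k)=\text{const}-2\tilde t\cos k+O(e^{-(S+c_0/2)/\omega}),\qquad \tilde t=\frac1\tau\left[\frac{G_1(2\tau)}{G_0(2\tau)}-\frac{G_1(\tau)}{G_0(\tau)}\right].$$
By (10), $\tilde t\ge G_1(\tau)/2\tau\ge G_1(D/\omega)/2\tau$. Thus (11) and (12) give $|\omega\ln\tilde t+S|\le C\delta$.

It follows that $t^*=\tilde t\,(1+O(e^{-c/\omega}))$. Since $t^*$ does not depend on $\delta$, Theorem 1 follows. ∎

### C. Localization on a Disordered Lattice

We now prove Theorem 2. Fix $\delta$, allow constants to depend on it, and put $c_1=\frac12\min(c_\delta,S)$. By passing to subsequences, we may treat $\sigma>e^{-c_1/\omega}$ and $\sigma\le e^{-c_1/\omega}$ separately.

#### 1. Larger disorder

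If $\sigma>e^{-c_1/\omega}$, then $s=\infty$ by Theorem 1. Let $E_n(\xi)\ge E$ be the Dirichlet ground energy of $H_\sigma$ on $\Omega_n$. By (b) and the Hellmann–Feynman theorem,
$$\partial E_n/\partial\xi_j=-\sigma(b_{j-n}+o(1))$$
almost everywhere on the cube $\|\xi\|_\infty\le2\sqrt{\ln N}$.

Lemma 1 gives $b_{-1}=b_0>b_1$, and all other $b_j$ are at most $b_1$. Raising $\xi_{n-1}$ and $\xi_n$ together therefore lowers $E_n-E_m$ at a rate of at least $c\sigma$, for every $m\ne n$. Hence $|E_n-E_m|\le\sigma N^{-3}$ has probability at most $CN^{-3}$ within the cube.

With probability tending to one, all the $E_n$ are thus separated by $\sigma N^{-3}\gg e^{-c_\delta/\omega}$. Equation (9) puts all but $o(1)$ of the weight in the lowest well. By (b), the state is self-localized.

#### 2. Reduction to an Anderson model

Now let $\sigma\le e^{-c_1/\omega}$. Define $b_j^\omega=\langle\Phi_0,B_j\Phi_0\rangle$, which converges to $b$ in $\ell^1$ by (b), and set
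$$H_{\rm eff}=-t^*\Delta-\sigma v,\qquad v_n=\sum_jb^\omega_{j-n}\xi_j .\tag{13}$$

**Lemma 5.** With probability tending to one, the gap above the ground state of $H_{\rm eff}$ is at least $(t^*+\sigma)N^{-11}$.

*Proof.* If $\sigma\le t^*N^{-3}$, this follows by perturbing the clean gap. Otherwise it suffices to show that the gap exceeds $\sigma N^{-7}$.

The first excited state changes sign. Take a maximal arc $I$ on which it is positive and a maximal arc $I'$ on which it is negative. Its restrictions are trial states, and they show that both Dirichlet energies $e_I,e_{I'}$ lie between the two lowest eigenvalues. A related reduction appears in Ref. [15].

Fix any two disjoint arcs. A cosine of period $N$ centred on $I$ is larger on $I$ than on $I'$ by at least $c/N^2$. Since $|\hat b^\omega(2\pi/N)|\ge c$, adding this cosine to $v$ corresponds to shifting $\xi$ by a vector of norm at most $C\sqrt N$. Along that vector, $e_I-e_{I'}$ decreases at a rate of at least $c\sigma/N^2$. Therefore
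$$\mathbb P(|e_I-e_{I'}|\le x)\le CN^{5/2}x/\sigma .$$
Set $x=\sigma N^{-7}$ and sum over the at most $N^4$ pairs of arcs. ∎

**Lemma 6.** Let $f$ be the positive normalized ground state of (13). With probability tending to one,
$$\Big\|\Psi-\sum_nf_n\Phi_n\Big\|\le e^{-c/\omega}.$$

*Proof.* Project each Bloch sum of the $\Phi_n$ by $\Pi$ and normalize it. This defines an isometry $W:\mathbb C^N\to\operatorname{Ran}\Pi$, exponentially close in norm to the map $a\mapsto\sum a_n\Phi_n$.

The disorder is exactly diagonal in the $\Phi_n$, because their supports in $q$ are disjoint. By Theorem 1,
$$W^*H_\sigma W=E(0)+H_{\rm eff}+O\big((t^*+\sigma)e^{-c/\omega}\big).$$
The gap above $\operatorname{Ran}\Pi$ gives $\|(1-\Pi)\Psi\|\le C\sigma\sqrt{\ln N}/\omega$. The resulting energy correction is $O(\sigma^2\ln N/\omega)$, which is within the same error. So $W^*\Psi$ minimizes $H_{\rm eff}$ up to that error, and Lemma 5 completes the proof. ∎

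Consequently $p=f^2+o(1)$ and $\langle\hat N\rangle=\rho*p+o(1)$ in $\ell^1$.

#### 3. The shape of the ground state

We use the optimal fluctuation idea of Halperin and Lax [16]; see Ref. [17] for related results on correlated Gaussian potentials.

Put $a_N=1/(1+s_N)\to a$ and $\zeta=\xi/\sqrt{2\ln N}$. After rescaling, (13) becomes
$$-a_N\Delta-(1-a_N)w,\qquad w_n=\sum_jb^\omega_{j-n}\zeta_j .$$
Call its lowest eigenvalue $e_N$. Let $j_*$ be the infimum over normalized $F$ of
$$\mathcal J(F)=a\sum_n(F_{n+1}-F_n)^2-(1-a)\|b*F^2\|_2 .$$
If $a<1$, then $j_*<0$: a profile of width $\ell$ costs $O(\ell^{-2})$ and gains an amount of order $\ell^{-1/2}$.

Put $R=(\ln N)^2$. Two estimates hold in probability.

**(i)** For each fixed $m$, every set of $m$ sites of diameter at most $2R$ has $\sum\zeta_j^2\le1+o(1)$. This follows from the $\chi^2$ tail and a union bound over at most $N(2R+1)^m$ sets.

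**(ii)** We have $e_N\le j_*+o(1)$. To see this, take a finitely supported $F$ and truncate $b$, which is harmless because $\|\zeta\|_\infty\le\sqrt2$. Among order $N$ independent translates, the maximum of $\langle\zeta,b*F^2\rangle$ tends to $\|b*F^2\|_2$.

Pass to a subsequence on which these estimates and Lemmas 5 and 6 hold almost surely, and fix a realization. Put the origin at the maximum of $f$. Along a further subsequence, $f/f_0\to g$, $\zeta\to\zeta^\infty$ and $w\to w^\infty$ pointwise, and $e_N\to e\le j_*$. Then
$$-a\Delta g-(1-a)w^\infty g=eg,\qquad0\le g\le g_0=1 .$$
By (i), $\|\zeta^\infty\|_2\le1$, so $w^\infty$ vanishes at infinity.

If $a=1$, then $e=0$ and $g$ is bounded and harmonic. Hence $g\equiv1$ and $f_0\to0$, which proves case 1.

If $a<1$, then $e<0$ and $g$ decays exponentially. With $F=g/\|g\|_2$, the Cauchy–Schwarz inequality gives
$$j_*\ge e=a\sum_n(F_{n+1}-F_n)^2-(1-a)\langle\zeta^\infty,b*F^2\rangle\ge\mathcal J(F)\ge j_* .$$
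So $F$ minimizes $\mathcal J$, and $\|\zeta^\infty\|_2=1$.

We must still exclude weight in distant resonant wells. Since $\zeta^\infty$ exhausts the bound (i), there is a fixed $m$ such that eventually $|w_n|\le|e|/4$ for $m\le|n|\le R/2$. In this range the eigenvalue equation gives $f_n\le r\max(f_{n-1},f_{n+1})$ with a fixed $r<1$. Iterating,
$$f_n\le r^{\min(|n|-m,\;R/2-|n|)-1}.\tag{14}$$

Let $\pi_N=\sum_{|n|\le R/4}f_n^2\ge1/N$. Use $f\,\mathbf 1_{|n|\le R/4}$ as a trial state for the gap. Its energy above the ground state comes only from the two boundary bonds. Lemma 5 and (14) give
$$N^{-12}\pi_N(1-\pi_N)\le e^{-cR}.$$
Thus $\pi_N\to1$. Together with (14), this shows $f\to F$ in $\ell^2$.

For $0<a<1$, we have $\mathcal J=aJ_s$. The eigenvalue equation at site $1$ gives $g_1\ge a/C$, which proves case 2.

For $a=0$, the minimizers maximize $\|b*F^2\|_2$. By strict convexity they are supported on one site, which proves case 3.

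Finally,
$$\|\rho*p\|_\infty\le\rho_0-(1-\max_np_n)(\rho_0-\rho_1)+o(1).$$
So self-localization fails along any subsequence on which $s_N$ is bounded. This completes the proof of Theorem 2. ∎

## IV. Phase Diagram

Restoring units, the boundary between disorder-induced localization and self-localization (regimes I and II of Ref. [2]) lies at the scale
$$\sigma_c=\frac{t_0}{\sqrt{2\ln N}}\,\frac{m_0}{m^*}=t_0\exp\left[-\frac{S(\lambda)+o(1)}{4\omega'}\right].\tag{15}$$

- For $\sigma\ll\sigma_c$, the polaron centre spreads over an unbounded number of sites.
- For $\sigma/\sigma_c\to s\in(0,\infty)$, the density is $\rho*F^2$ with $F$ a minimizer of (5). The disorder selects the position, while the admissible shapes are deterministic.
- For $\sigma\gg\sigma_c$, the state is a single classical polaron.

Equation (15) confirms that $\sigma m^*$ is the controlling product, as Eq. (18) of Ref. [2] proposed. It also shows that the threshold depends on the length of the ring.

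The analytic boundary in Eq. (19) of Ref. [2] uses the weak-coupling mass and gives $\sigma_c\propto\sqrt{\omega'}$ as $\omega'\to0$. Those authors noted that it underestimates regime II. The discrepancy is in fact exponential: within (2), disorder $\sigma/t_0=\omega'^{\,m}$ suffices for every power $m$.

As a formal check, which we do not use, replace $b*F^2$ by $(\sum_jb_j)F^2$ in (5) for small $s$ and take the continuum limit. The minimizer is then a sech profile of width proportional to $(s\sum_jb_j)^{-2/3}$. This recovers the exponent $2/3$ assumed in Ref. [2], with the disorder renormalized by the bond order.

## V. Conclusions

The weakly disordered quantum Holstein ring reproduces the Born–Oppenheimer polaron exactly when $(\sigma/t_0)(m^*/m_0)\sqrt{\ln N}$ diverges. Near this threshold, its ground state is that of the nearest-neighbour Anderson model (13), whose disorder is smoothed over the polaron. The crossover is governed by the functional (5).

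The result has the following limits.

- We have not shown that the discrete set $\Lambda_0$ is empty, or that the minimizer of (5) is unique.
- We treat rings with vanishing disorder. Open ends and the strong-disorder regime III of Ref. [2] are not covered.
- The estimates are not uniform as $\lambda\to0$. The pinning barrier is then exponentially small [3], so we expect the asymptotic law to require very small $\omega'$. We make no quantitative claim for a particular polymer.
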